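# Relational Assume-Guarantee Reasoning and Monotonicity for Parametric Probabilistic Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an assume-guarantee rule for parametric probabilistic automata (pPAs) that compares two parameter valuations under a common strategy. It generalises the asymmetric rule of Mertens, Quatmann and Katoen, and it corrects and strengthens their rule for monotonicity. Their hypothesis that both components be graph-preserving can be dropped for partial strategies. For fair strategies it is needed for one component only, and it cannot be dropped altogether. We then determine when monotonicity admits complete reasoning. For reachability and safety under partial strategies, we give a sound and complete rule and a decision procedure. For total rewards, for regular languages in general, and for complete or fair strategies, monotonicity is not even semi-decidable, already with two parameters.

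## 1 Introduction

*Parametric Markov models* describe randomised systems whose transition probabilities are polynomials in unknown quantities. Verifying them for all parameter values is coETR-complete, where ETR is the existential theory of the reals [4]. *Monotonicity* makes the task easier: if the measure of interest is monotone in a parameter, only the extreme values of that parameter matter [15, 16].

Mertens, Quatmann and Katoen [9] brought *assume-guarantee* (AG) reasoning to this setting. Their asymmetric rule derives a bound for a parallel composition of pPAs from properties of the components, at one valuation at a time. Their monotonicity rule says that a composition is monotone if both components are. It requires a region that is graph-preserving for both components, so no transition probability may vanish. It also has no assumptions, so one component cannot compensate for the other.

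**Example 1.** Two stations share a channel. In a joint step $\mathsf a$, station $\mathcal M_1$ decides to send with probability $p$, and station $\mathcal M_2$ decides to stay silent with probability $1-p$. Each station enables the joint label $\mathsf g$ (delivery) only after that outcome. Delivery has probability $p(1-p)$, which increases on $[0,\frac12]$. The rule of [9] does not apply, because this region is not graph-preserving and $\mathcal M_2$ is decreasing in $p$. A proof has to set the gain of $\mathcal M_1$ against the loss of $\mathcal M_2$.

**Contributions.**

- We prove a *relational* AG rule for pairs of valuations (Theorem 6). The asymmetric rule of [9] is the case of two equal valuations.
- We prove the monotonicity rule on *all well-defined regions* for partial strategies. For fair strategies, graph preservation for *one* component suffices (Corollary 10) and cannot be omitted (Example 11). We also repair two errors in [9], concerning fairness and parametric rewards (Appendix B).
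- For reachability and safety under partial strategies, we give a *sound and complete* rule whose assumptions mention only interface traces (Theorem 14). Monotonicity is decidable in this case (Theorem 16).
- In each remaining case of the table below, the monotone instances are not recursively enumerable (r.e.), so *no effective proof system is sound and complete* (Theorem 17).

| Objective | Partial strategies | Complete or fair strategies |
|---|---|---|
| reachability, safety | complete rule; in coETR | not r.e. |
| total reward | not r.e. | not r.e. |
| regular language | not r.e. | not r.e. |

Section 2 fixes notation and Section 3 treats strategy projections. Sections 4 and 5 contain the proof rules, and Section 6 studies completeness. Related work follows in Section 7. The longer proofs are in Appendix A.

## 2 Preliminaries

### 2.1 Parametric Probabilistic Automata

We use the model of [9]. A *pPA* $\mathcal M$ has finite sets of states, actions and parameters, an initial state, and a finite alphabet $\Sigma_{\mathcal M}$. Each action $\alpha$ enabled in a state $s$ has a label in $\Sigma_{\mathcal M}$ and polynomial transition probabilities $\mathbf P(s,\alpha,s')$.

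A valuation $v$ of the parameters is *well-defined* if substituting it yields probability distributions. The result is a probabilistic automaton (PA) $\mathcal M[v]$, whose *support* is its set of transitions with positive probability. A *region* is a set of valuations. It is *graph-preserving* if its valuations are well-defined and make no nonzero polynomial $\mathbf P(s,\alpha,s')$ vanish. All valuations below are well-defined.

Paths start in the initial state and may use transitions of probability zero. The *weight* $w_v(\pi)$ of a finite path is the product of its transition probabilities in $\mathcal M[v]$. A *(partial) strategy* $\sigma$ maps each finite path to a subdistribution on the enabled actions, and it stops with the remaining probability. Let $\hat\sigma(\pi)$ be the product of the probabilities that $\sigma$ gives to the actions along $\pi$. The *run* is a random finite or infinite path. Its law is determined by
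$$\Pr\nolimits^{v,\sigma}_{\mathcal M}(\pi\text{ is a prefix of the run})=\hat\sigma(\pi)\,w_v(\pi).$$

A strategy is *complete at $v$* if the run is almost surely infinite. Let $\mathcal C$ be a nonempty family of sets of labels. A strategy is *$\mathcal C$-fair at $v$* if almost surely every $C\in\mathcal C$ contributes infinitely many labels to the run. Completeness is the case $\mathcal C=\{\Sigma_{\mathcal M}\}$. Without deadlocks, these notions differ from those in [9] only on paths of probability zero.

In the *parallel composition* $\mathcal M_1\parallel\mathcal M_2$, shared labels are executed jointly with the product distribution. Any other label is executed by its owner alone. The projection $\pi{\restriction}_i$ of a path keeps the steps in which $\mathcal M_i$ takes part. In $\mathcal M_1[v_1]\parallel\mathcal M_2[v_2]$, the weight of $\pi$ is $w_{v_1}(\pi{\restriction}_1)\,w_{v_2}(\pi{\restriction}_2)$. The *alphabet extension* $\mathcal M\langle\Sigma\rangle$ adds a self-loop at every state for each label in $\Sigma\setminus\Sigma_{\mathcal M}$.

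We fix pPAs $\mathcal M_1,\mathcal M_2$ with alphabets $\Sigma_1,\Sigma_2$, and an alphabet $\Sigma\subseteq\Sigma_1\cup\Sigma_2$. We identify $\mathcal M_1\parallel\mathcal M_2$ with $\mathcal M_1\langle\Sigma\rangle\parallel\mathcal M_2\langle\Sigma\rangle$, since the added loops only accompany steps of the other component. We also fix nonempty families $\mathcal C_i$ of subsets of $\Sigma_i\cup\Sigma$. In the *fair version* of a rule, the premise for $\mathcal M_i$ refers to $\mathcal C_i$ and the conclusion refers to $\mathcal C_1\cup\mathcal C_2$.

### 2.2 Objectives and Monotonicity

Let $\Sigma^\infty$ be the set of finite and infinite words over $\Sigma$. Restricting the labels of the run to $\Sigma$ gives a probability measure $\mu^{v,\sigma}_{\mathcal M}$ on $\Sigma^\infty$. A *payoff* is a measurable map $f:\Sigma^\infty\to[0,\infty]$, with expectation $\mathrm{Ex}^{v,\sigma}_{\mathcal M}(f)$. It is *tame* if it is bounded or is a *total reward*, that is, the sum of nonnegative rewards assigned to the letters.

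An *objective* assigns a tame payoff $f_v$ to each valuation. This covers the objectives of [9]: indicators $\mathbf 1_{\mathcal L}$ of measurable languages, and total rewards that may depend on the parameters. We write $v\le_p v'$ if $v(p)\le v'(p)$ and the two valuations agree on the other parameters.

**Definition 2 (Monotonicity).** $\mathcal M$ is *increasing* in $p$ on a region $R$, for a given objective and class of strategies, if
$$\mathrm{Ex}^{v,\sigma}_{\mathcal M}(f_v)\le \mathrm{Ex}^{v',\sigma}_{\mathcal M}(f_{v'})$$
for all $v\le_p v'$ in $R$ and all $\sigma$ that belong to the class at both $v$ and $v'$.

*Decreasing* is defined by exchanging $v$ and $v'$ in the inequality. Our rules hold for arbitrary ordered pairs of valuations, so they cover both directions. Appendix B compares Definition 2 with the definition in [9] for fair strategies.

## 3 Strategy Projections

We use the following known result; see [14], [7] and [9, Section 3.1].

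**Lemma 3.** *Let $\sigma$ be a strategy for a composition $\mathcal N_1\parallel\mathcal N_2$ of PAs. There is a partial strategy $\tau$ for $\mathcal N_1$ with the following property. For every finite path $\pi_1$ of $\mathcal N_1$, the probability of $\pi_1$ under $\tau$ equals the probability under $\sigma$ that the projected run has prefix $\pi_1$.*

It is shown in [9] that $\tau$ does not change when the probabilities of $\mathcal N_1$ vary within a fixed support. We choose $\tau$ so that it works across all supports.

**Lemma 4 (Uniform Projection).** *For every strategy $\sigma$ for $\mathcal M_1\parallel\mathcal M_2$ and every $v_2$, there is a strategy $\tau$ for $\mathcal M_1$ such that, for all $v_1$, the run of $\sigma$ in $\mathcal M_1[v_1]\parallel\mathcal M_2[v_2]$ projects to a run with law $\Pr^{v_1,\tau}_{\mathcal M_1}$. The same holds with the components exchanged.*

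*Proof.* The projected run has prefix $\pi_1$ exactly if the run extends one of the prefix-minimal paths $\pi$ with $\pi{\restriction}_1=\pi_1$. These events are disjoint, so their total probability is
$$\kappa(\pi_1)\,w_{v_1}(\pi_1),\qquad\text{where }\kappa(\pi_1)=\sum_{\pi}\hat\sigma(\pi)\,w_{v_2}(\pi{\restriction}_2).$$
The factor $\kappa$ does not involve the probabilities of $\mathcal M_1$.

Replace every distribution of $\mathcal M_1$ by the uniform distribution on all its states. This gives a PA $\mathcal N$ with the same paths, all of positive weight. Apply Lemma 3 to $\sigma$ in $\mathcal N\parallel\mathcal M_2[v_2]$ and divide by the weight of $\pi_1$ in $\mathcal N$. The resulting strategy satisfies $\hat\tau=\kappa$. Hence, for every $v_1$, the two laws agree on all prefixes and are equal. ∎

## 4 Relational Assume-Guarantee Reasoning

**Definition 5 (Relational Query).** A *relational query* $\mathsf X$ is a set of pairs of probability measures on $\Sigma^\infty$. For a class $\star$ of strategies, we write $\mathcal M,v,v'\models^\star\mathsf X$ if $(\mu^{v,\sigma}_{\mathcal M},\mu^{v',\sigma}_{\mathcal M})\in\mathsf X$ for all $\sigma$ that belong to $\star$ at both $v$ and $v'$. The *composition* $\mathsf X;\mathsf Y$ consists of the pairs $(\mu_0,\mu_2)$ such that $(\mu_0,\mu_1)\in\mathsf X$ and $(\mu_1,\mu_2)\in\mathsf Y$ for some $\mu_1$.

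**Theorem 6 (Relational Rule).** *For partial strategies, the following rule is sound:*
$$\frac{\mathcal M_1\langle\Sigma\rangle,v,v'\models\mathsf X\qquad \mathcal M_2\langle\Sigma\rangle,v,v'\models\mathsf Y}{\mathcal M_1\parallel\mathcal M_2,\,v,v'\models\mathsf X;\mathsf Y}$$
*In the fair version, the conclusion holds for every strategy that is fair in each of*
$$\mathcal M_1[v]\parallel\mathcal M_2[v],\qquad \mathcal M_1[v']\parallel\mathcal M_2[v],\qquad \mathcal M_1[v']\parallel\mathcal M_2[v'].\tag{1}$$

*Proof.* Let $\mu_0,\mu_1,\mu_2$ be the measures on $\Sigma^\infty$ that a strategy $\sigma$ induces in the three PAs in (1). Projecting a run to $\mathcal M_i\langle\Sigma\rangle$ keeps all its labels in $\Sigma$.

Lemma 4 with $v_2=v$ gives one strategy $\tau_1$ for $\mathcal M_1\langle\Sigma\rangle$ that induces $\mu_0$ at $v$ and $\mu_1$ at $v'$. With the components exchanged and $v_1=v'$, it gives one strategy $\tau_2$ for $\mathcal M_2\langle\Sigma\rangle$ that induces $\mu_1$ at $v$ and $\mu_2$ at $v'$. The premises yield $(\mu_0,\mu_1)\in\mathsf X$ and $(\mu_1,\mu_2)\in\mathsf Y$.

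The projection to $\mathcal M_i\langle\Sigma\rangle$ also keeps all labels that occur in $\mathcal C_i$. So if $\sigma$ is fair in all three PAs, then $\tau_i$ is $\mathcal C_i$-fair at $v$ and $v'$, and the fair premises apply. ∎

**Remark 7.** The asymmetric rule of [9] derives a guarantee $\mathsf G$ from two premises: $\mathcal M_1$ satisfies an assumption $\mathsf A$, and $\mathsf A$ implies $\mathsf G$ in the extended $\mathcal M_2$. To recover it, take $v=v'$, let $\Sigma$ consist of the labels of $\mathsf A$ and $\mathsf G$, and set
$$\mathsf X=\{(\mu,\mu):\mu\models\mathsf A\},\qquad \mathsf Y=\{(\mu,\mu):\mu\models\mathsf A\Rightarrow\mu\models\mathsf G\}.$$
The first premise passes from $\mathcal M_1$ to $\mathcal M_1\langle\Sigma\rangle$ by Lemma 3, because the extension is a composition with a one-state PA. For safety assumptions, complete and partial strategies are interchangeable [9, Section 4]. The three PAs in (1) coincide, so the fair version has no side condition.

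For $v\ne v'$, Theorem 6 gives statements of a new kind. For example, suppose that moving from $v$ to $v'$ changes the probability of $\mathcal L$ in $\mathcal M_i\langle\Sigma\rangle$ by at most $\varepsilon_i$ under every partial strategy. Then it changes that probability in the composition by at most $\varepsilon_1+\varepsilon_2$.

## 5 Compositional Reasoning about Monotonicity

For payoffs $f,g$, let $f\sqsubseteq g$ denote the query $\{(\mu,\mu'):\int f\,d\mu\le\int g\,d\mu'\}$.

The obstacle in the fair case is the middle PA in (1). A strategy with infinite memory can be fair under some probabilities and unfair under others with the same support (Example 20). We therefore approximate it by strategies whose fairness depends only on the support.

**Lemma 8 (Robust Fairness).** *Let $\sigma$ be $\mathcal C$-fair for $\mathcal M$ at $v$ and $v'$. There are strategies $\sigma_k$, for $k\ge2$, with two properties.*

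1. *Each $\sigma_k$ is $\mathcal C$-fair in every PA obtained from $\mathcal M[v]$ or $\mathcal M[v']$ by changing probabilities while keeping the support.*
2. *For every payoff $f$ and every tame payoff $h$,*
$$\liminf_k\mathrm{Ex}^{v,\sigma_k}_{\mathcal M}(f)\ge \mathrm{Ex}^{v,\sigma}_{\mathcal M}(f),\qquad \limsup_k\mathrm{Ex}^{v',\sigma_k}_{\mathcal M}(h)\le \mathrm{Ex}^{v',\sigma}_{\mathcal M}(h).$$

The strategy $\sigma_k$ follows $\sigma$, sets deadlines for the labels required by $\mathcal C$, and restarts when a deadline is missed. Appendix A.1 gives the proof.

**Theorem 9 (Comparison Rule).** *For payoffs $f,g,h$, consider the rule*
$$\frac{\mathcal M_1\langle\Sigma\rangle,v,v'\models f\sqsubseteq g\qquad \mathcal M_2\langle\Sigma\rangle,v,v'\models g\sqsubseteq h}{\mathcal M_1\parallel\mathcal M_2,\,v,v'\models f\sqsubseteq h}$$
*It is sound for partial strategies. Its fair version is sound if $h$ is tame and, for at least one $i$, the PAs $\mathcal M_i[v]$ and $\mathcal M_i[v']$ have the same support.*

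*Proof.* The query $(f\sqsubseteq g);(g\sqsubseteq h)$ is contained in $f\sqsubseteq h$. So Theorem 6 settles the partial case.

Let $\sigma$ be fair for $\mathcal M=\mathcal M_1\parallel\mathcal M_2$ at $v$ and $v'$. The middle PA in (1) has the support of $\mathcal M[v]$ if $i=1$, and that of $\mathcal M[v']$ if $i=2$. The strategies $\sigma_k$ of Lemma 8 are therefore fair in all three PAs. Theorem 6 gives $\mathrm{Ex}^{v,\sigma_k}_{\mathcal M}(f)\le \mathrm{Ex}^{v',\sigma_k}_{\mathcal M}(h)$ for every $k$. The second part of Lemma 8 transfers this inequality to $\sigma$. ∎

**Corollary 10 (Monotonicity).** *Let $R$ be well-defined for $\mathcal M_1$ and $\mathcal M_2$, and let the objective not depend on $p$. If $\mathcal M_1\langle\Sigma\rangle$ and $\mathcal M_2\langle\Sigma\rangle$ are increasing in $p$ on $R$, then so is $\mathcal M_1\parallel\mathcal M_2$. This holds*

- *for partial strategies, with no further hypothesis, and*
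- *for fair strategies, if $R$ is graph-preserving for at least one component.*

*For an objective that depends on $p$, the same holds if the premise for $\mathcal M_2\langle\Sigma\rangle$ is required for every fixed payoff $f_u$ with $u\in R$.*

*Proof.* For $v\le_pv'$, apply Theorem 9 with $f=f_v$ and $g=h=f_{v'}$. ∎

**Example 11 (The Fair Rule Needs a Hypothesis).** Let $R=[0,1]$, $\Sigma=\{\mathsf g\}$, $\mathcal C_1=\{\{\mathsf c\}\}$ and $\mathcal C_2=\{\{\mathsf e\}\}$. The objective is the probability that $\mathsf g$ occurs.

- $\mathcal M_1$ starts with an $\mathsf a$-step to $s_1,s_2,s_3$, with probabilities $\frac12,\frac{1-p}2,\frac p2$. State $s_2$ has a $\mathsf g$-step to $s_3$, and $s_3$ has a $\mathsf c$-loop. State $s_1$ has two actions $\alpha_0,\alpha_1$ labelled $\mathsf a$, which reach $s_3$ with probability $1-p$ and $p$, respectively. Otherwise they reach a trap that has only an $\mathsf a$-loop.
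- $\mathcal M_2$ starts in a state with a $\mathsf g$-loop and an $\mathsf e$-step. That step leads to $t_1$ with probability $p$ and to $t_0$ otherwise. Both $t_0$ and $t_1$ have only an $\mathsf e$-loop.

A strategy for $\mathcal M_1$ is fair only if $p=j\in\{0,1\}$ and it surely plays $\alpha_j$ in $s_1$. No strategy is fair at two different valuations, so the first premise holds. In $\mathcal M_2$, the label $\mathsf g$ can occur only before the coin toss, so the second premise holds too.

In the composition, play $\mathsf a$, then $\mathsf g$ if possible, then $\mathsf e$, then $\alpha_j$ if the state is $(s_1,t_j)$. Afterwards alternate $\mathsf c$ and $\mathsf e$. This strategy is fair at $p=0$ and $p=1$, where $\mathsf g$ has probability $\frac12$ and $0$. The conclusion fails.

**Remark 12.** For partial strategies and objectives independent of $p$, the premises of Corollary 10 cannot be weakened without using information about the other component. Indeed, $\mathcal M_1\langle\Sigma\rangle$ is itself the composition of $\mathcal M_1$ with a parameter-free automaton, and such an automaton always satisfies the second premise.

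## 6 Completeness

### 6.1 Reachability and Safety under Partial Strategies

A *reachability* language has the form $\mathcal L=W\Sigma^\infty$ for a regular prefix-free set $W\subseteq\Sigma^+$. *Safety* languages are their complements. Complementing exchanges the roles of $v$ and $v'$, so it suffices to treat reachability.

Fix $v$ and $v'$. A *witness* is a finite path $\pi$ together with an action $\alpha$ enabled at its end, such that the label of $\alpha$ is in $\Sigma$ and the labels of $\pi\alpha$, restricted to $\Sigma$, form a word in $W$. The witness is *live* if $w_v(\pi)>0$. Its *gain* is then $w_{v'}(\pi)/w_v(\pi)$.

**Lemma 13.** *For partial strategies, $\mathcal M,v,v'\models\mathbf 1_{\mathcal L}\sqsubseteq\mathbf 1_{\mathcal L}$ holds if and only if every live witness has gain at least $1$.*

*Proof.* Since $W$ is prefix-free, a run passes through at most one witness. For every valuation $u$,
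$$\mathrm{Ex}^{u,\sigma}_{\mathcal M}(\mathbf 1_{\mathcal L})=\sum_{\text{witnesses }(\pi,\alpha)}\hat\sigma(\pi)\,\sigma(\pi)(\alpha)\,w_u(\pi).$$
This proves sufficiency. For necessity, take the strategy that follows $\pi$, then plays $\alpha$, and stops on any deviation. For this strategy the sum is $w_u(\pi)$. ∎

Let $\Gamma=\Sigma\cup(\Sigma_1\cap\Sigma_2)$ be the set of labels shared by the extended components. The *interface trace* of a witness is the label sequence of $\pi\alpha$ restricted to $\Gamma$.

**Theorem 14 (Complete Rule).** *For partial strategies, $\mathcal M_1\parallel\mathcal M_2,v,v'\models\mathbf 1_{\mathcal L}\sqsubseteq\mathbf 1_{\mathcal L}$ holds if and only if there is an assumption $A:\Gamma^+\to[0,\infty]$ such that:*

1. *every live witness of $\mathcal M_1\langle\Sigma\rangle$ with interface trace $x$ has gain at least $A(x)$;*
2. *every live witness of $\mathcal M_2\langle\Sigma\rangle$ with interface trace $x$ and $A(x)<\infty$ has a gain $\gamma$ with $A(x)\,\gamma\ge1$.*

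*Proof.* A witness of the composition ends in a shared label. It therefore projects to two witnesses with the same interface trace. Conversely, any two such witnesses merge into a witness of the composition, by interleaving their private steps between consecutive shared steps. Weights multiply.

By Lemma 13, the conclusion is thus equivalent to the following condition: $\gamma_1\gamma_2\ge1$ whenever $\gamma_1,\gamma_2$ are gains of live witnesses of the two components with the same interface trace. The two premises imply this condition.

Conversely, suppose that the condition holds. Let $A(x)$ be the infimum of the gains of the live witnesses of $\mathcal M_1\langle\Sigma\rangle$ with interface trace $x$, where $\inf\emptyset=\infty$. The first premise holds by definition. The second follows by taking the infimum over $\gamma_1$. ∎

Applied to each pair $v\le_pv'$, this is a sound and complete rule for monotonicity on any well-defined region. The assumption may depend on the pair, and the theorem does not promise that it has a small description. The choice $A\equiv1$ gives the premises of the rule in [9].

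**Example 15.** In Example 1, take $\Sigma=\{\mathsf g\}$ and $W=\{\mathsf g\}$. Let $A$ be the constant $v'(p)/v(p)$, or $\infty$ if $v(p)=0$. The first premise is immediate. The second reads $v'(p)(1-v'(p))\ge v(p)(1-v(p))$, which holds for $v\le_p v'$ in $[0,\frac12]$.

**Theorem 16.** *Suppose that the polynomials have rational coefficients, $W$ is given by a DFA, and the region is given by an existential formula over the reals. Then monotonicity for reachability and safety under partial strategies is in coETR, and hence in PSPACE.*

The proof is in Appendix A.2.

### 6.2 The Remaining Cases

**Theorem 17 (Undecidability).** *Consider pPAs with rational coefficients and two parameters $p,\theta$, for which $R=[0,\frac12]\times[0,1]$ is graph-preserving. The set of those that are increasing in $p$ on $R$ is not recursively enumerable, in each of these cases:*

1. *complete or fair strategies, with a reachability, safety or total reward objective;*
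2. *partial strategies, with a total reward objective or the language "$\mathsf a$ occurs and $\mathsf b$ does not".*

*The rewards can be taken in $\{0,1\}$.*

In these cases, no proof system with a recursively enumerable set of theorems is both sound and complete, whether it is compositional or not. The premises of the monotonicity rule are undecidable as well.

Call a sequence of polynomials *linear* if it has the form $u_n(\theta)=\lambda Q^n\zeta$, where the row $\lambda$, the square matrix $Q$ and the column $\zeta$ have entries in $\mathbb Q[\theta]$. Call it *nonnegative* if $u_n(\theta)\ge0$ for all $n\in\mathbb N$ and $\theta\in[0,1]$.

**Lemma 18.** *From a nonconstant $F\in\mathbb Z[x_1,\dots,x_k]$ one can compute a linear sequence that is nonnegative if and only if $F$ has no integer zero.*

**Lemma 19.** *For each case of Theorem 17, one can compute from a linear sequence a pPA as in that theorem, which is increasing in $p$ on $R$ if and only if the sequence is nonnegative. If $\lambda,Q,\zeta$ do not depend on $\theta$, neither does the pPA.*

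Both lemmas are proved in Appendix A.

*Proof of Theorem 17.* By the Davis–Putnam–Robinson–Matiyasevich theorem, the integer polynomials without an integer zero do not form a recursively enumerable set [8]. Apply Lemmas 18 and 19. ∎

Lemma 19 also shows that, with the single parameter $p$, each case is at least as hard as the *Positivity problem*. That problem asks whether all terms of a rational linear recurrence sequence are nonnegative.

## 7 Related Work

Strategy projections go back to Segala [14], and the AG rules for PAs are due to Kwiatkowska et al. [7]. The closest work is that of Mertens et al. [9]. The idea of changing the valuation in one component at a time, which we use in Theorem 6, is theirs. Their extended article [10] adds robust automata and simulation-based rules. Our comparisons of individual statements refer to [9].

Complete AG rules for properties of a single system can be based on simulation [6, 10] or on weighted automata [3]. Theorem 14 shares with [3] the use of weights as assumptions. Its weights are likelihood ratios between two valuations.

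Monotonicity of parametric Markov chains is studied in [2, 15, 16]. It is decidable there, because solution functions are rational functions. Running one strategy under several transition functions is the setting of multiple-environment MDPs [12].

Piribauer and Baier [11] prove Positivity-hardness for several problems on weighted MDPs. Lemma 19 adopts their scheme: a strategy makes a binary choice after a random number of steps, and the better option reveals the sign of a term of the sequence. The derivative with respect to $p$ takes the place of their accumulated weight. The removal of negative matrix entries is a classical device [17].

Testing integrality with trigonometric functions, as in Lemma 18, goes back to Richardson [13]. Karimov et al. [5] reduce Hilbert's tenth problem to a different problem on linear dynamical systems. We are not aware of an earlier proof of Lemma 18 or Theorem 17.

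## 8 Conclusion

The asymmetric rule and the monotonicity rule for pPAs both follow from one relational rule. Graph preservation is unnecessary for partial strategies, and one graph-preserving component suffices for fair strategies. Among the cases tabulated in Section 1, sound, complete and effective reasoning about monotonicity is possible exactly for reachability and safety under partial strategies.

Our undecidability proof uses two parameters. For one parameter we have shown only Positivity-hardness, and we leave its decidability open.

## A Omitted Proofs

### A.1 Proof of Lemma 8

*Types.* The *type* of a finite path is the pair $(s,K)$, where $s$ is its last state and $K\subseteq\{v,v'\}$ is the set of valuations under which it has positive weight. When a path is extended, the new type depends only on the old type and the added steps.

Let $T$ be the finite set of types with $K\ne\emptyset$ that belong to paths $\pi$ with $\hat\sigma(\pi)>0$. For each $t=(s,K)\in T$ fix such a path $\pi_t$, choosing the path of length zero for its own type. Let $\sigma_t$ be the strategy from $s$ that behaves as $\sigma$ does after $\pi_t$. For $u\in K$, the path $\pi_t$ has positive probability at $u$, so $\sigma_t$ is fair at $u$.

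*Construction.* Fix $k\ge2$. We divide time into consecutive finite windows. A window *succeeds* if all its steps are executed and it contains a label from every $C\in\mathcal C$. By fairness, we can choose the window lengths successively so that the $j$-th window fails with probability at most $2^{-j}/k$ under $\sigma_t$ at $u$, for all $t=(s,K)\in T$ and $u\in K$.

The strategy $\sigma_k$ plays in *attempts*. An attempt that starts after a history of type $t$ follows $\sigma_t$ with a fresh clock. It ends at the end of its first failing window, and the next attempt then starts. If the history has $K=\emptyset$, the strategy stops. Otherwise its type is again in $T$, since it is the type of $\pi_t$ followed by the steps of the attempt. At $v$ and at $v'$, each attempt ends with conditional probability at most $1/k$.

*Part 1.* Let $\mathcal N$ have the support of $\mathcal M[u]$, where $u\in\{v,v'\}$. The same finite paths have positive probability in $\mathcal N$ and in $\mathcal M[u]$. Hence $\sigma_k$ almost surely never stops in $\mathcal N$.

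The first window of an attempt succeeds with positive probability in $\mathcal M[u]$, and so also in $\mathcal N$. As $T$ is finite, these probabilities have a positive lower bound.

If a run has finitely many attempts, every window of the last attempt succeeds. If it has infinitely many, then almost surely infinitely many first windows succeed, by the conditional Borel–Cantelli lemma. In both cases the run is fair.

*Part 2.* The first attempt follows $\sigma$ and lasts forever with probability at least $1-1/k$, at both valuations. On that event, the run laws of $\sigma$ and $\sigma_k$ agree. Thus
$$\mathrm{Ex}^{v,\sigma_k}(f)\ge \mathrm{Ex}^{v,\sigma}(\min(f,m))-m/k$$
for every $m\in\mathbb N$. Let $k\to\infty$ and then $m\to\infty$. In the same way, $h\le m$ implies $\mathrm{Ex}^{v',\sigma_k}(h)\le \mathrm{Ex}^{v',\sigma}(h)+m/k$.

Finally, let $h$ be a total reward. We may assume $\mathrm{Ex}^{v',\sigma}(h)<\infty$. Then each $\sigma_t$ with $v'\in K$ has finite expected reward at $v'$. Let $c$ be the largest of these values. Attempt $j+1$ starts with probability at most $k^{-j}$, so
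$$\mathrm{Ex}^{v',\sigma_k}(h)\le \mathrm{Ex}^{v',\sigma}(h)+c/(k-1).\qquad∎$$

### A.2 Proof of Theorem 16

Form the product of $\mathcal M$ with the DFA, which reads only labels in $\Sigma$. Call a node *final* if some enabled action with a label in $\Sigma$ takes the DFA to an accepting state. By Lemma 13, the comparison fails for $(v,v')$ exactly if some path to a final node has $w_v>w_{v'}$. We claim that this happens exactly if one of the following exists:

1. a simple path to a final node with $w_v>w_{v'}$;
2. a simple path to some node, a simple cycle at that node, and a simple path from it to a final node, all of positive $v$-weight, where the cycle has $w_v>w_{v'}$.

In the second case, repeating the cycle often enough gives a violating path.

Conversely, take a shortest violating path. If it is not simple, it contains a simple cycle. If that cycle had $w_v\le w_{v'}$, deleting it would leave a shorter violating path. So the cycle has $w_v>w_{v'}$. Shortening the parts before and after it gives the second case.

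These objects have polynomial size. After guessing them, the existence of suitable $v,v'$ in the region is an existential sentence of polynomial size, with one auxiliary variable for each partial product. Non-monotonicity is therefore in ETR, which is contained in PSPACE [1]. ∎

### A.3 Proof of Lemma 18

In this proof, $\pi$ denotes the circle constant.

Linear sequences are effectively closed under sums and products, by block-diagonal matrices and Kronecker products. They include the constants from $\mathbb Q[\theta]$ and the sequence $n$. For $t\in\mathbb Q[\theta]$, they also include the real part $c_n(t)$ and the imaginary part $s_n(t)$ of $(1+it)^n$.

*Construction.* Let $G(y_0,\dots,y_{k+1})$ be the homogenisation, with extra variable $y_0$, of
$$F(y_2-y_1y_1,\ y_3-y_1y_2,\ \dots,\ y_{k+1}-y_1y_k).$$
An integer zero of $G$ with $y_0=1$ gives an integer zero of $F$. Let $d\ge1$ be the degree of $G$, and let $C$ be the sum of the absolute values of its coefficients. For $x,y\in[-\Lambda,\Lambda]^{k+2}$,
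$$|G(x)-G(y)|\le dC\Lambda^{d-1}\|x-y\|_\infty.\tag{2}$$

Put $e=2k+2$ and $t_j=\theta^{e-j}$ for $0\le j\le k+1$. Choose an odd $r>e(d+1)$, and let $a$ be the Taylor polynomial of $\arctan$ of degree $r-2$. The remainder is $\pm\int_0^y x^{r-1}/(1+x^2)\,dx$. Hence $|\arctan y-a(y)|\le|y|^r$ for all real $y$.

Suppose that all $c_n(t_j)$ are nonzero, and put
$$z_j=s_n(t_j)/c_n(t_j)=\tan(n\arctan t_j),\qquad X_j=n\,a(t_j)-a(z_j).$$
There are integers $N_j$ with $n\arctan t_j-\arctan z_j=\pi N_j$. They satisfy
$$|X_j-\pi N_j|\le n\,t_j^r+|z_j|^r.\tag{3}$$
With $\Lambda=2+\sum_jX_j^2$ and $K=4dC\Lambda^d$, define
$$\Phi=4G(X)^2+(X_0-3)^2+K^2\sum_j\bigl(n^2t_j^{2r}+z_j^{2r}\bigr)-1 .$$
This is a polynomial in $n$, $\theta$ and the $z_j$. Let $\ell$ be an even integer exceeding its degree in each $z_j$. After clearing denominators,
$$u_n(\theta)=\Phi\cdot\prod_jc_n(t_j)^\ell$$
is a polynomial in $n$, $\theta$, $c_n(t_j)$ and $s_n(t_j)$, so it is a linear sequence. It vanishes if some $c_n(t_j)=0$, and otherwise it has the sign of $\Phi$.

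*A negative term gives a zero.* Let $\Phi<0$. Then $|G(X)|<\frac12$ and $|X_0-3|<1$. By (3), we also have $|X_j-\pi N_j|<2/K\le\frac14$. It follows that $N_0=1$, and that $X$ and $\pi N$ lie in $[-\Lambda,\Lambda]^{k+2}$. By (2),
$$\pi^d|G(N)|=|G(\pi N)|<\tfrac12+\tfrac12 .$$
Since $G(N)$ is an integer, it is zero.

*A zero gives a negative term.* Let $F(m_1,\dots,m_k)=0$. For a large integer $b$, put
$$M_0=1,\qquad M_1=b,\qquad M_{j+1}=bM_j+m_j\quad(1\le j\le k).$$
Then $G(M)=0$. The number $\xi=1+\sum_{l=1}^k m_lb^{-l-1}$ satisfies $\xi b^j=M_j+O(1/b)$ for $0\le j\le k+1$, as $b\to\infty$.

Take $\theta=1/b$ and $n=\lfloor\pi\xi b^e\rfloor$. Then $nt_j=\pi M_j+O(1/b)$, and $nt_j^3=O(b^{3j-2e})=O(1/b)$. Hence
$$n\arctan t_j=\pi M_j+O(1/b).$$
For large $b$, this gives $c_n(t_j)\ne0$, $z_j=O(1/b)$ and $N_j=M_j$.

The right side of (3) is now $O(b^{e-r})$. Also $X_j=O(b^{k+1})$, so $K=O(b^{de})$. By the choice of $r$, the product of $K$ and the right side of (3) tends to $0$. With (2), this gives $G(X)\to0$ and $X_0\to\pi$. Therefore $\Phi\to(\pi-3)^2-1<0$. ∎

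### A.4 Proof of Lemma 19

Let $u_n=\lambda Q^n\zeta$. All inequalities involving $\theta$ are meant on $[0,1]$. There, a polynomial is bounded by the sum of the absolute values of its coefficients, so all constants below are computable.

**Step 1: Removing signs.** Every polynomial is a difference of two strictly positive polynomials. Split $Q=Q^+-Q^-$ and $\lambda=\lambda^+-\lambda^-$ in this way, entry by entry. Choose a rational $\rho>0$ such that
$$B=\rho\begin{pmatrix}Q^+&Q^-\\Q^-&Q^+\end{pmatrix}$$
has row sums at most $\frac14$. Split $(I-\rho Q)^2\zeta=\zeta^+-\zeta^-$ likewise, and put
$$\iota_0=\kappa(\lambda^+,\lambda^-),\qquad \iota_1=\kappa(\lambda^-,\lambda^+),\qquad \beta=\kappa\binom{\zeta^+}{\zeta^-}.$$
Here $\kappa>0$ is a rational so small that each $\iota_j$ has sum at most $\frac12$ and each entry of $\beta$ is at most $\frac14$. Define
$$S^j_n=\sum_{m\ge n}(m+1-n)\,\iota_jB^m\beta=\iota_jB^n(I-B)^{-2}\beta .$$
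For every row $x$ we have $(x,-x)B=(\rho xQ,-\rho xQ)$. Therefore $(\iota_0-\iota_1)B^m\beta=\kappa^2\lambda(\rho Q)^m(I-\rho Q)^2\zeta$. Summing over $m$ gives
$$S^0_n-S^1_n=\kappa^2\rho^nu_n.\tag{4}$$

Next, let
$$\chi(\theta)=\sum_{n\ge0}4^{-n-1}S_n^0=\tfrac14\,\iota_0(I-B/4)^{-1}(I-B)^{-2}\beta>0 .$$
By Cramer's rule, $\chi=\nu/\delta$ for polynomials $\nu$ and $\delta$, where $\delta$ is a positive multiple of $\det(I-B/4)\det(I-B)^2$. These determinants are positive, because $I-tB$ is invertible for all $t\in[0,1]$. Scale $\nu$ and $\delta$ together so that $0<\nu\le1$ and $0<\delta\le\frac1{400}$.

**Step 2: The automaton.** Put
$$\varphi=\tfrac12(1+\nu p+p^2),\qquad \psi=(1-\nu p)\,\delta .$$
For $\eta\in\{1,-1\}$, the pPA $\mathcal M^\eta$ has initial state $s_0$ and the following actions. The states $i,i'$ range over the indices of $B$.

| State | Label | Successors |
|---|---|---|
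| $s_0$ | $\mathsf o$ | $s_1$ with probability $\varphi$; otherwise $\bot$ |
| $s_1$ | $\mathsf a$ | $s_2$ with probability $\psi$; otherwise $\top$ |
| $s_2$ | $\mathsf o$ | $s_2$ with probability $(1-\eta p)/4$; $s_3$ with probability $1/4$; otherwise $\top$ |
| $s_3$, actions $j=0,1$ | $\mathsf o$ | $i$ with probability $\iota_j(i)$; otherwise $\top$ |
| $i$ | $\mathsf o$ | $i'$ with probability $(1+\eta p)B(i,i')$; $s_4$ with probability $(1+\eta p)\beta(i)$; otherwise $\top$ |
| $s_4$, first action | $\mathsf b$ | $\bot$ |
| $s_4$, second action | $\mathsf o$ | $\top$ |
| $\top$ | $\mathsf c$ | $\top$ |
| $\bot$ | $\mathsf d$ | $\bot$ |

All listed probabilities, including the remainders, are positive on $R$. So $R$ is graph-preserving.

Fix $\theta$ and a strategy $\sigma$. Let $x$ be the product of the probabilities with which $\sigma$ plays the actions in $s_0$ and $s_1$. Group the paths from $s_2$ to the label $\mathsf b$ by their number $n$ of loops at $s_2$ and their number $m$ of steps between indices of $B$. The probability of $\mathsf b$ from $s_2$ is then $H(\eta p)$, where
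$$H(p)=\sum_{n,m\ge0}y_{n,m}(1-p)^n(1+p)^{m+1}.$$
The coefficients do not depend on $p$. If $\sigma$ chooses action $j$ in $s_3$ with probability $\sigma_n(j)$ after $n$ loops, they satisfy
$$0\le y_{n,m}\le4^{-n-1}\sum_j\sigma_n(j)\,\iota_jB^m\beta\le4^{-n-m}.\tag{5}$$

In $\mathcal M^{1}$, the language "$\mathsf a$ occurs and $\mathsf b$ does not" has probability $x\varphi\,(1-\psi H(p))$. Under a complete strategy, the run is almost surely absorbed in $\top$ or $\bot$. The language then agrees almost surely with the reachability language "$\mathsf c$ occurs" and with the safety language "$\mathsf d$ does not occur". For $\mathcal C=\{\{\mathsf c,\mathsf d\}\}$, the fair strategies are exactly the complete ones.

In $\mathcal M^{-1}$, give reward $1$ to $\mathsf a$ and $\mathsf b$, and reward $0$ to the other labels. The expected total reward is $x\varphi\,(1+\psi H(-p))$.

In every case of Theorem 17, the value of $\sigma$ is thus $\frac x2J(p)$, where
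$$J(p)=1+\nu p+p^2-\eta\,\delta\,q(p)H(\eta p),\qquad q(p)=1+(1-\nu^2)p^2-\nu p^3 .$$

**Step 3: Convexity.** By (5), on $[-\frac12,\frac12]$ each of $|H|$, $|H'|$ and $|H''|$ is at most
$$\tfrac32\sum_{l\ge0}(l+1)^3(3/8)^l<26 .$$
On $[0,\frac12]$, each of $|q|$, $|q'|$ and $|q''|$ is at most $3$. Hence $J''\ge2-\frac{4\cdot3\cdot26}{400}>0$. So $J$ is increasing on $[0,\frac12]$ exactly if $J'(0)\ge0$.

Since $q(0)=1$ and $q'(0)=0$, we have $J'(0)=\nu-\delta H'(0)$. Thus $J$ is increasing if and only if $H'(0)\le\chi(\theta)$.

**Step 4: The extremal strategy.** By (5) and (4),
$$H'(0)=\sum_{n,m}y_{n,m}(m+1-n)\le\sum_n4^{-n-1}\max(S_n^0,S_n^1)=\chi(\theta)+\kappa^2\sum_n4^{-n-1}\rho^n\max\bigl(0,-u_n(\theta)\bigr).$$
Equality holds for the complete strategy that picks a maximising $j$ in $s_3$ and plays $\mathsf b$ in $s_4$ exactly when $m\ge n$. This strategy has $x=1$.

Therefore all partial strategies, or equivalently all complete ones, have an increasing value at $\theta$ if and only if $u_n(\theta)\ge0$ for all $n$. Quantifying over $\theta$ finishes the proof. The construction introduces no dependence on $\theta$ beyond that of $\lambda$, $Q$ and $\zeta$. ∎

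## B Differences to [9]

**Fair strategies.** The proposition at the end of Section 2.1 of [9] states that all graph-preserving valuations have the same fair strategies. The proof of the fair monotonicity rule there relies on it. The proposition fails for strategies with infinite memory.

**Example 20.** Let $\mathcal M_1$ take an $\mathsf a$-step to $s_1$ with probability $p$ and to $s_2$ otherwise. Both states have a $\mathsf g$-loop. Let $\mathcal M_2$ toss a coin forever, using the label $\mathsf e$, with probability $q$ for heads. Take $R=[\frac14,\frac34]^2$, $\Sigma=\{\mathsf g\}$, $\mathcal C_1=\{\{\mathsf g\}\}$ and $\mathcal C_2=\{\{\mathsf e\}\}$.

The strategy $\sigma$ first plays $\mathsf a$. In $s_2$, it alternates $\mathsf g$ and $\mathsf e$. In $s_1$, it tosses until tails outnumber heads and only then alternates. The tossing ends with probability $\min(1,(1-q)/q)$. So $\sigma$ is fair for $q\le\frac12$ and unfair for $q>\frac12$.

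The definition of fair monotonicity in [9] therefore has two readings.

- *Strategies that are fair at some valuation of $R$.* Under this reading the rule is false. In Example 20, $\mathsf g$ has probability $1$ in $\mathcal M_1$ under every fair strategy, and $\mathcal M_2$ does not involve $p$. Both premises hold. Yet at $q=\frac34$, the strategy $\sigma$ gives $\mathsf g$ the decreasing probability $1-\frac23p$.
- *Strategies that are fair at every valuation of $R$.* On graph-preserving regions, this reading is equivalent to Definition 2. One direction is immediate. For the other, the strategies $\sigma_k$ of Lemma 8 are fair throughout $R$, and their inequalities pass to the limit. Corollary 10 thus proves the rule under this reading, for nonempty $\mathcal C_1,\mathcal C_2$ and objectives independent of $p$.

**Parametric rewards.** The monotonicity theorem in [9] allows rewards that depend on $p$. In that generality it fails, even for partial strategies.

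**Example 21.** Take two copies of station $\mathcal M_2$ from Example 1, each of which idles in a privately labelled loop after $\mathsf g$ or after the unfavourable outcome. Give $\mathsf g$ the reward $p$, and let $R=[\frac13,\frac12]$, which is graph-preserving.

In each copy, every partial strategy earns a constant multiple of $p(1-p)$, which is increasing on $R$. In the composition, playing $\mathsf a$ and then $\mathsf g$ earns $p(1-p)^2$, which is strictly decreasing on $R$.

Both premises use the increase of the reward, but the composition receives that increase only once. The last clause of Corollary 10 avoids this by fixing the reward in one premise.
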